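# Stable type II blow-up for a time-fractional semilinear heat equation, and its collapse at a critical order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the blow-up of positive solutions of $\partial_t^\alpha u-\Delta u=u^p$ in $\mathbf R^N$, where $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$, $N\ge 11$, and $p$ exceeds the Joseph–Lundgren exponent. For $\alpha=1$, the known type II singularities in this range are unstable. We show that memory makes type II blow-up stable. There is an explicit order $\alpha_*=\alpha_*(N,p)\in(0,1)$ such that, for $\alpha<\alpha_*$, an open set of initial data, subject to no symmetry, leads to blow-up at the rate $(T-t)^{-\alpha_*/(p-1)}$. This rate does not depend on $\alpha$ and is faster than the self-similar rate $(T-t)^{-\alpha/(p-1)}$. The threshold is sharp: for $\alpha>\alpha_*$, the radially nonincreasing data of the same class blow up at the self-similar rate.

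## 1. Introduction

### 1.1. Introduction.

This paper deals with positive solutions of
$$
\partial_t^\alpha u-\Delta u=u^p,\quad t>0,\ x\in\mathbf R^N,\qquad u(0)=u_0,\tag{1.1}
$$
where $p>1$, $0<\alpha<1$, and
$$
\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\frac{d}{dt}\int_0^t\frac{u(s)-u(0)}{(t-s)^\alpha}\,ds .
$$
The order $\alpha=1$ stands for the Fujita equation.

Much is known about whether (1.1) has a solution and how long it lives. See [23, 4] for the Fujita exponent, [9] for singular data, and [15] for bounds on the blow-up time. Hisa and Kojima [14] obtained solvability conditions whose constants are controlled as $\alpha\to1$. They used them to measure how global existence and $L^1$ solvability at the Fujita exponent are lost in that limit, a phenomenon they call a *collapse*.

These results do not describe the singularity that forms at the blow-up time $T$. Spatially constant solutions grow like $(T-t)^{-\alpha/(p-1)}$ [6], which is the rate predicted by scaling. We call a blow-up *type I* if $(T-t)^{\alpha/(p-1)}\|u(t)\|_\infty$ stays bounded, and *type II* otherwise.

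For $\alpha=1$, blow-up is of type I when $(N-2)p<N+2$ [10, 20]. Herrero and Velázquez [13] found type II blow-up when
$$
N\ge11,\qquad p>p_{JL}:=1+\frac4{N-4-2\sqrt{N-1}};\tag{1.2}
$$
see also [19, 3]. These constructions require the tuning of unstable modes, and Matano and Merle [17] showed that type I is the generic behavior of radial solutions. Moreover, the argument of Friedman and McLeod [8] gives type I blow-up, for every $p$, whenever $u_0$ is a bounded, uniformly strict subsolution of the stationary equation.

Recent work [22, 12] extends the subcritical theory to the operator $(\partial_t-\Delta)^s$. For (1.1) with $\alpha<1$, we know of no earlier example of type II blow-up.

**Question.** *Can memory change the rate at which a robust family of solutions blows up? If it can, at which order is the classical picture restored?*

We answer both parts under (1.2). Table 1 shows the outcome for a regular steady state raised by a small constant.

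| Order | Growth of the sup norm | Type |
|---|---|---|
| $0<\alpha<\alpha_*$ | $(T-t)^{-\alpha_*/(p-1)}$ | II, stable |
| $\alpha_*<\alpha<1$ | $(T-t)^{-\alpha/(p-1)}$ | I |
| $\alpha=1$ | $(T-t)^{-1/(p-1)}$ | I, by [8] |

*Table 1. Blow-up for $u_0=\Phi+d$ with small $d>0$.*

### 1.2. Notation and the definition of solutions.

We assume (1.2) throughout. We write $B_r$ for the ball of radius $r$ about the origin, and $f\asymp g$ if $f/g$ lies between two positive constants. The space $C_b^j$ consists of the functions on $\mathbf R^N$ with bounded continuous derivatives up to order $j$, and $C_b=C_b^0$.

Let $G$ be the heat kernel and $h_\alpha$ the positive probability density used in [14, 23]. Put
$$
P_\alpha(t)=\int_0^\infty h_\alpha(\theta)e^{t^\alpha\theta\Delta}d\theta,\qquad
Y(t,x)=\alpha t^{\alpha-1}\int_0^\infty\theta h_\alpha(\theta)G(t^\alpha\theta,x)\,d\theta .
$$
We denote convolution with $Y(t,\cdot)$ by $Y(t)$, and set $\mathcal G[h](t)=\int_0^tY(t-s)h(s)\,ds$.

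**Definition 1.1.** Let $0\le u_0\in C_b^2$. A solution of (1.1) on $[0,T)$ is a nonnegative $u\in C([0,T);C_b)$ satisfying $u=P_\alpha(t)u_0+\mathcal G[u^p]$.

The contraction principle gives a unique maximal solution. Its existence time is denoted by $T$. If $T<\infty$, then $u$ is unbounded.

Put
$$
m=\frac2{p-1},\qquad q(b)=b(N-2-b),\qquad L^{p-1}=q(m),\qquad A=pL^{p-1}=(m+2)(N-2-m).
$$
The equation is invariant under $u\mapsto\lambda^mu(\lambda^{2/\alpha}t,\lambda x)$, and $U(x)=L|x|^{-m}$ is a singular steady state. Condition (1.2) says that $m<(N-2)/2$ and $A<(N-2)^2/4$. Let $\gamma$ be the smaller root of $q(\gamma)=A$, and define
$$
k=\gamma-m,\qquad \alpha_*=\frac2k .\tag{1.3}
$$
The formula for $A$ gives $m+2<(N-2)/2$ and $q(m+2)<A$. Hence $k>2$ and $0<\alpha_*<1$.

Let $\Phi$ be the radial solution of $\Delta\Phi+\Phi^p=0$ with $\Phi(0)=1$, and put $\Phi_\lambda(x)=\lambda^{-m}\Phi(x/\lambda)$. It is known [16, 11, 21] that $\Phi$ is positive and strictly decreasing, and that
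$$
0<U-\Phi_\lambda\le C\lambda^k|x|^{-\gamma},\qquad
\Phi_\lambda\asymp(\lambda+|x|)^{-m},\qquad
|\nabla\Phi_\lambda|\le C(\lambda+|x|)^{-m-1}.\tag{1.4}
$$
Our initial data belong to the open set
$$
\mathcal A=\{u_0\in C_b^2:\ \inf u_0>0,\ \ \inf(\Delta u_0+u_0^p)>0\}.
$$
It contains $\Phi+d$ for every constant $d>0$.

### 1.3. Main results I (stable type II blow-up)

**Theorem 1.1.** *Let $0<\alpha<\alpha_*$. There are $d_0,\sigma>0$ such that, for each $d\in(0,d_0)$, the function $\Phi+d$ has a neighborhood $\mathcal O$ in $C_b^2$ with the following properties. For every $u_0\in\mathcal O$, the solution blows up at a time $T\asymp d^{-2/(\alpha\gamma)}$, and:*

*(i) The blow-up is of type II, with*
$$
\|u(t)\|_\infty\asymp(T-t)^{-\frac{\alpha_*}{p-1}},\qquad 0\le t<T .
$$

*(ii) Let $\lambda(t)=\|u(t)\|_\infty^{-1/m}$, and let $\xi(t)$ be a maximum point of $u(t)$. Then $\xi(t)$ tends to a point $x_*$ as $t\to T$, and*
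$$
|u(t,x)-\Phi_{\lambda(t)}(x-\xi(t))|\le C\big[(\lambda(t)+|x-\xi(t)|)^{\sigma-m}+1\big].
$$

*(iii) The only blow-up point is $x_*$, and*
$$
\lim_{t\to T}u(t,x)=L|x-x_*|^{-m}\big(1+O(|x-x_*|^\sigma)\big)\quad\text{as }x\to x_* .
$$

For example, if $N=13$ and $p=3$, then $\gamma=5$ and $\alpha_*=1/2$. The rate is $(T-t)^{-1/4}$ for every $\alpha<1/2$.

### 1.4. Main results II (collapse of the type II blow-up)

The next theorem shows that $\alpha_*$ is the exact threshold. It involves no smallness assumption.

**Theorem 1.2.** *Let $u_0\in\mathcal A$ be radial and nonincreasing in $|x|$. Then $T<\infty$ and $\|u(t)\|_\infty\ge c(T-t)^{-\alpha/(p-1)}$. Moreover:*

*(i) If $\alpha_*<\alpha<1$, then $\|u(t)\|_\infty\asymp(T-t)^{-\alpha/(p-1)}$.*

*(ii) If $0<\alpha\le\alpha_*$, then $\|u(t)\|_\infty\le C_\varepsilon(T-t)^{-\alpha_*/(p-1)-\varepsilon}$ for every $\varepsilon>0$.*

Together, the two theorems show that for every $\alpha\in(0,1)$ and all small $d>0$, the solution with $u_0=\Phi+d$ satisfies
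$$
\lim_{t\to T}\frac{\log\|u(t)\|_\infty}{|\log(T-t)|}=\frac{\max\{\alpha,\alpha_*\}}{p-1}.
$$

**Remark 1.1.** We do not determine the type of blow-up at $\alpha=\alpha_*$. We also do not claim that all solutions are of type II when $\alpha<\alpha_*$, since the spatially constant ones are not.

**Remark 1.2.** The threshold has a simple heuristic explanation. Suppose that $u\approx\Phi_{\lambda(t)}$, so that $U-u$ is about $\lambda^k|x|^{-\gamma}$ outside the core. If the coefficient $\lambda^k$ crosses zero with nonzero speed, then $\lambda\approx(T-t)^{1/k}$. The quasi-stationary description is consistent when $\lambda\ll(T-t)^{\alpha/2}$, that is, when $\alpha k<2$. For $\alpha=1$ this never holds, so the coefficient must vanish to higher order, which requires tuning.

Several ingredients have precedents. The relation between the core and the mode $|x|^{-\gamma}$ comes from [13] and from work on grow-up such as [7]. Its elliptic counterpart is a branch of solutions ending at a singular extremal solution [16, 2]. Applying the maximum principle to $\partial_tu$ goes back to [8]. Lemma 3.1 is a weighted estimate of a kind that is standard in gluing theory and near minimal cones [18, 5].

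The new step is to close these estimates in the presence of memory. Monotonicity in time lets one stationary barrier control the whole history of $\partial_tu$. An interpolation then shows that the memory term is of lower order at every scale when $\alpha k<2$.

Section 2 contains upper and lower bounds for $\partial_tu$. Theorem 1.1 is proved in Section 3, and Theorem 1.2 in Section 4.

## 2. Estimates for the time derivative.

### 2.1. Preliminaries.

The kernel $Y$ is positive and radially decreasing in $x$. Its definition gives
$$
Y(t,x)=t^{\alpha-1-\frac{N\alpha}2}Y(1,t^{-\alpha/2}x),\qquad
\|\partial_t^jY(t,\cdot)\|_{L^1}\le C_jt^{\alpha-1-j}.\tag{2.1}
$$
The Laplace transforms of $Y(t)$ and $P_\alpha(t)$ are $(z^\alpha-\Delta)^{-1}$ and $z^{\alpha-1}(z^\alpha-\Delta)^{-1}$.

From now on $u_0\in\mathcal A$, and we write
$$
F=\Delta u_0+u_0^p,\quad w=\partial_tu,\quad V=pu^{p-1},\quad g=\Delta u+u^p,\quad M(t)=\|u(t)\|_\infty=\lambda(t)^{-m}.
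$$
We extend $w$ by zero to $t\le0$, and use the Marchaud derivative
$$
D^\alpha\phi(t)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{\phi(t)-\phi(t-h)}{h^{1+\alpha}}\,dh .
$$

**Lemma 2.1.** *We have $u\in C^\infty((0,T);C_b)$, and $t^{1-\alpha}w$ is bounded on $(0,T']\times\mathbf R^N$ for each $T'<T$. For $0<t<T$,*
$$
w=Y(t)F+\mathcal G[Vw]\ge Y(t)F>0,\tag{2.2}
$$
$$
g(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}w(s)\,ds,\qquad D^\alpha w-\Delta w=Vw .\tag{2.3}
$$
*The distributional Laplacians of $u(t)$ and $w(t)$ are continuous.*

*Proof.* We have $u\ge\inf u_0>0$. Since $P_\alpha(t)u_0=u_0+\mathcal G[\Delta u_0]$,
$$
u=u_0+\mathcal G[Q],\qquad Q=F+u^p-u_0^p .
$$
We use the parameter trick of Angenent [1]. The function $u(\varrho t)$ solves the same equation with the kernel $\varrho Y(\varrho t)$. By (2.1), this is a smooth equation in $C([0,T'];C_b)$ for $\varrho$ near $1$. Its linearization is an invertible Volterra operator. The implicit function theorem shows that $u(\varrho t)$ is smooth in $\varrho$, so $u$ is smooth in $t>0$.

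The quotient $w_h=(u(\cdot+h)-u)/h$ satisfies
$$
w_h(t)=\frac1h\int_0^hY(t+h-s)Q(s)\,ds+\mathcal G[V_hw_h](t),
$$
where $V_h\to V$ uniformly on $[0,T']\times\mathbf R^N$. The first term is $O(t^{\alpha-1})$ and tends to $Y(t)F$. The singular Gronwall inequality gives $|w_h|\le Ct^{\alpha-1}$, and the limit $h\to0$ gives the identity in (2.2). The Neumann series for $w$ has nonnegative terms, which gives the inequality.

The first identity in (2.3) is (1.1) in the sense of distributions. Differentiating it in $t$ gives the second. The continuity assertions follow from these identities. ∎

In particular, $u$, $V$ and $M$ increase with $t$, and $g\ge0$.

### 2.2. Barriers.

**Lemma 2.2.** *Let $t_1<T$ and $\mu\ge0$. Suppose that $\Psi\in C_b$ satisfies $\Psi\ge F$ and, in the sense of distributions, $-\Delta\Psi+\mu\Psi\ge V(t_1)\Psi$. Then*
$$
w(t)\le t^{\alpha-1}E_{\alpha,\alpha}(\mu t^\alpha)\Psi,\qquad 0<t\le t_1,
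$$
*where $E_{\alpha,\alpha}$ is the Mittag-Leffler function.*

*Proof.* The function $e(t)=t^{\alpha-1}E_{\alpha,\alpha}(\mu t^\alpha)$ has Laplace transform $(z^\alpha-\mu)^{-1}$. Hence, for smooth $\Psi$ with bounded derivatives,
$$
e\Psi=Y(t)\Psi+\mathcal G[e(\mu\Psi-\Delta\Psi)].
$$
Mollifying $\Psi$ and using $V(t)\le V(t_1)$, we obtain $e\Psi\ge Y(t)F+\mathcal G[Ve\Psi]$. Thus $e\Psi$ dominates the Neumann series for (2.2). ∎

The lower bound allows the potential to fall below a Hardy potential in a shrinking core.

**Lemma 2.3.** *Fix $0<b<(N-2)/2$, $0<a<N-2-2b$, $a\alpha/2<a'<\alpha$, $\sigma,C_0>0$ and $t_0\in(0,1]$. There are $c,r_0\in(0,1)$ and $\Lambda>1$, depending only on these numbers, $N$ and $\alpha$, with the following property.*

*Let $t_0\le t_1<T$, $\lambda,\beta>0$, $\xi\in\mathbf R^N$, and $r=|x-\xi|$. Suppose that for $t_1-t_0<s\le t_1$ and $0<r\le1$,*
$$
w(s,x)\ge\beta,\qquad r^2V(s,x)\ge q(b)-C_0\Big[r^\sigma+\frac{\lambda^a+(t_1-s)^{a'}}{r^a}\Big].\tag{2.4}
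$$
*Then $w(s,x)\ge c\beta r^{-b}$ whenever $\Lambda\lambda\le r\le r_0$ and $t_1-r^{2/\alpha}\le s\le t_1$.*

*Proof.* Put $\nu=N-2-2b$, $H=-\Delta-q(b)r^{-2}$, $\tau=t_1-s$, and $\sigma_1=2a'/\alpha-a>0$. For real $j$,
$$
Hr^{j-b}=-j(j+\nu)r^{j-b-2}.\tag{2.5}
$$
Let $\Theta=\tau+r^{2/\alpha}$. Since $0<a'<\alpha$, we have
$$
D^\alpha\Theta^{a'}=-C\Theta^{a'-\alpha}\ge-Cr^{2a'/\alpha-2}.
$$
Every term of $H(r^{-b-a}\Theta^{a'})$ in which a derivative falls on $\Theta$ is bounded by $Cr^{-b-a-2}r^{2/\alpha}\Theta^{a'-1}\le Cr^{\sigma_1-b-2}$. Therefore
$$
(D^\alpha+H)(r^{-b-a}\Theta^{a'})\ge a(\nu-a)r^{-b-a-2}\tau^{a'}-Cr^{\sigma_1-b-2}.\tag{2.6}
$$

Choose $0<\sigma'<\min\{\sigma,\sigma_1,2\}$ and $K=C_0/(a(\nu-a))$. For $s\le t_1$, define
$$
\phi=r^{-b}\Big[\Big(1-\frac\tau{t_0}\Big)_+-\frac12+r^{\sigma'}\Big]-Kr^{-b-a}\big(\lambda^a+\Theta^{a'}\big).
$$
Take $r_0^{\sigma'}\le1/4$. On $0<r\le r_0$ we then have $\phi<r^{-b}$, and the set $\{\phi\ge0\}$ is a compact subset of $\{\tau<t_0,\ r>0\}$. Where $\phi>0$, (2.4)–(2.6) give
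$$
(D^\alpha-\Delta-V)\phi\le r^{-b-2}\big[Cr^2+Cr^{\sigma_1}+C_0r^\sigma-\sigma'(\sigma'+\nu)r^{\sigma'}\big]<0,\tag{2.7}
$$
provided that $r_0$ is small.

The function $z=w-\beta r_0^b\phi$ is positive on $r=r_0$ and wherever $\phi<0$. Suppose that it has a zero in $0<r\le r_0$, and take one with the earliest time. At that point $\phi>0$, $D^\alpha z\le0$ and $\Delta z\ge0$. This contradicts (2.3) and (2.7). Hence $w>\beta r_0^b\phi$.

Finally, in the region stated in the lemma,
$$
r^b\phi\ge\frac12-\frac{r^{2/\alpha}}{t_0}-K\Lambda^{-a}-2Kr^{\sigma_1}\ge\frac14,
$$
if $\Lambda$ is large and $r_0$ is small. ∎

## 3. Stable type II blow-up.

### 3.1. Preliminaries.

In this section $\alpha k<2$. The number $A-q(m)=2(N-2-m)$ lies strictly between $N-1$ and $2N$. These are the eigenvalues of the spherical Laplacian in degrees one and two. We may therefore fix $0<\sigma<\min\{m/2,\,2-\alpha k\}$ so that
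$$
N-1<A-q(m-j\sigma)<2N,\qquad j=1,2.\tag{3.1}
$$

**Lemma 3.1.** *There is $C$ such that the following holds for all sufficiently small $\lambda>0$. Let $z\in C^1(\overline{B_2})$ have bounded Laplacian and satisfy $z(0)=0$, $\nabla z(0)=0$. Then, with $\rho=\lambda+|x|$,*
$$
\sup_{B_2}\rho^{m-\sigma}|z|\le C\sup_{B_2}\rho^{m+2-\sigma}\big|\Delta z+p\Phi_\lambda^{p-1}z\big|+C\sup_{B_2\setminus B_1}|z| .
$$

*Proof.* Suppose not. Then there are $\lambda_n\to0$ and $z_n$ for which the left side equals $1$, while both suprema on the right tend to zero. For large $n$, the left supremum is attained at some $x_n\in B_1$. Put
$$
\rho_n=\lambda_n+|x_n|,\qquad \zeta_n(y)=\rho_n^{m-\sigma}z_n(\rho_ny).
$$
Along a subsequence, $\lambda_n/\rho_n\to\mu\in[0,1]$. Interior elliptic estimates give a nonzero limit $\zeta$ with $|\zeta|\le(\mu+|y|)^{\sigma-m}$. Let $\zeta_l(r)$ be any of its spherical harmonic coefficients of degree $l$. We show that $\zeta_l=0$, which is a contradiction.

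Suppose first that $\mu>0$. The convergence holds in $C^1_{\rm loc}(\mathbf R^N)$, so
$$
\Delta\zeta+p\Phi_\mu^{p-1}\zeta=0\ \text{ in }\mathbf R^N,\qquad\zeta(0)=0,\qquad\nabla\zeta(0)=0 .
$$
For $l=0,1$, the regular solution of the radial equation is determined by these values at the origin, so $\zeta_l=0$. For $l\ge2$, (3.1) and $\Phi_\mu<U$ show that $r^{2\sigma-m}$ is a strict positive supersolution of the radial equation. The ratio $\zeta_l/r^{2\sigma-m}$ tends to zero at $0$ and at $\infty$. It can have neither a positive maximum nor a negative minimum, so it vanishes.

Suppose next that $\mu=0$. We may assume that $1/\rho_n\to R\in[1,\infty]$. Then
$$
\Delta\zeta+A|y|^{-2}\zeta=0\quad\text{for }0<|y|<2R .
$$
If $R<\infty$, then $\zeta$ vanishes for $R<|y|<2R$, and ODE uniqueness gives $\zeta_l=0$. If $R=\infty$, then $\zeta_l$ is a combination of two distinct powers $r^{-j}$ with $A-q(j)=l(l+N-2)$. By (3.1), neither exponent $j$ equals $m-\sigma$. The bound $|\zeta_l|\le Cr^{\sigma-m}$ on $(0,\infty)$ again gives $\zeta_l=0$. ∎

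### 3.2. Proof of Theorem 1.1.

We use three small parameters, chosen in the order $\eta$, $\kappa$, $\varepsilon$. The constants $C$ and $c$ are independent of all three, while $C_\kappa$ may depend on $\kappa$. Put
$$
\lambda_0=(\kappa\varepsilon)^{1/k}.
$$
By scaling, it suffices to study data near $\Phi_{\lambda_0}+\varepsilon$. This corresponds to $d=\varepsilon\lambda_0^m=\lambda_0^\gamma/\kappa$.

For this datum,
$$
F=(\Phi_{\lambda_0}+\varepsilon)^p-\Phi_{\lambda_0}^p\ge\varepsilon^p .
$$
Hence every $u_0$ in a sufficiently small $C_b^2$ neighborhood of it belongs to $\mathcal A$ and satisfies
$$
\|u_0-\Phi_{\lambda_0}\|_\infty\le2\varepsilon,\qquad F\le2\varepsilon V(0),\qquad F\ge c\varepsilon\ \text{ in }B_3,\qquad \tfrac12\le\frac{\lambda(0)^k}{\kappa\varepsilon}\le2 .\tag{3.2}
$$

We say that **(B) holds at time $t$** if $u(t)$ has a maximum point $\xi=\xi(t)$ such that, with $\lambda=\lambda(t)$ and $r=|x-\xi|$,
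$$
|u(t,x)-\Phi_\lambda(x-\xi)|\le\eta\big[(\lambda+r)^{\sigma-m}+1\big]\quad\text{in }\mathbf R^N.\tag{B}
$$
By (1.4), the derivative of $\Phi_\lambda$ with respect to $\lambda^{-m}$ is bounded. For $u_0=\Phi_{\lambda_0}+\varepsilon$, the left side of (B) at $t=0$ is therefore at most $C\varepsilon$. After shrinking the neighborhood, (B) holds at $t=0$ with $\eta/2$ in place of $\eta$, for every maximum point.

In Steps 1–3 we assume that (B) holds on $[0,t]$, where $0<t<\min\{T,1\}$.

**Step 1. Upper bound for $w$.** Condition (B) gives $u(t,x)\le C(r^{-m}+1)$. Since $u$ increases in time, evaluating at $0$ and at $\xi(s)$ yields
$$
|\xi(t)|\le C\lambda_0,\qquad|\xi(t)-\xi(s)|\le C\lambda(s)\quad(0\le s\le t).\tag{3.3}
$$
Using $\Phi_\lambda<U$, we also obtain
$$
V(t)\le Ar^{-2}(1+C\eta r^\sigma)\ \ (r\le1),\qquad V(t)\le C\ \ (r\ge1),\qquad V(t)\le p\lambda^{-2}.
$$

Let $\psi=r^{-\gamma}(2-r^\sigma)$ for $0<r\le1$. Extend it to a positive $C^2$ function of $r>0$ that is constant for $r\ge2$. By (2.5) with $b=\gamma$, we have $-\Delta\psi\ge V(t)\psi$ for $0<r\le1$ if $\eta$ is small. Hence $-\Delta\psi+\mu\psi\ge V(t)\psi$ for all $r>0$, with a fixed constant $\mu$.

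Let $r_1=\lambda\min\{1,(N/p)^{1/2}\}$ and $\psi_1=2r_1^{-\gamma}(2-r^2/r_1^2)$. Then $-\Delta\psi_1\ge V(t)\psi_1$ for $r\le r_1$, and $\psi_1>\psi$ at $r=r_1$. Define
$$
\Psi=\min\{\psi,\psi_1\}\ \ (r\le r_1),\qquad \Psi=\psi\ \ (r\ge r_1).
$$
This is a continuous supersolution, and $\Psi\asymp(\lambda+r)^{-\gamma}+1$. As $\gamma>2$, (3.2) gives $F\le2\varepsilon V(t)\le C\varepsilon\Psi$. Lemma 2.2 now yields
$$
w(s,x)\le C\varepsilon s^{\alpha-1}\big[(\lambda+r)^{-\gamma}+1\big],\qquad0<s\le t .\tag{3.4}
$$
Note that $\lambda$ and $r$ in (3.4) refer to the final time $t$.

The function $M$ is locally Lipschitz on $(0,T)$, and $M'(s)=w(s,\xi(s))$ almost everywhere. Therefore
$$
-\frac d{ds}\lambda(s)^k=\frac km\,\lambda(s)^\gamma\,w(s,\xi(s)).\tag{3.5}
$$
Applying (3.4) with each intermediate time as the final time, we get
$$
\lambda(s)^k-\lambda(t)^k\le C\varepsilon(t^\alpha-s^\alpha).\tag{3.6}
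$$
In particular, there is $t_\kappa\in(0,1/2]$, independent of $\varepsilon$, such that $\lambda(t)^k\ge\kappa\varepsilon/4$ if $t\le t_\kappa$.

**Step 2. The memory term is of lower order.** Let $r\le3$, $\rho=\lambda+r$, and $h=\rho^k/\varepsilon$. By (3.4) and (B),
$$
w(s,x)\le Cs^{\alpha-1}\rho^{-m}h^{-1},\qquad\int_0^tw(s,x)\,ds\le u(t,x)\le C\rho^{-m}.\tag{3.7}
$$
We claim that $g(t,x)\le C_\kappa\rho^{-m}h^{-\alpha}$.

The first bound in (3.7), together with (2.3), gives $g\le C\rho^{-m}h^{-1}$. This proves the claim if $h\ge\min\{\kappa/4,t_\kappa/2\}$.

Otherwise $\lambda^k<\kappa\varepsilon/4$, and so $t>t_\kappa>2h$. Split the integral in (2.3) at $t-h$. Use the first bound of (3.7) on $(t-h,t)$ and the second on $(0,t-h)$. This gives
$$
g\le Ct_\kappa^{\alpha-1}h^{1-\alpha}\rho^{-m}h^{-1}+Ch^{-\alpha}\rho^{-m},
$$
which is the claim. Since $\sigma<2-\alpha k$, we conclude that
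$$
0\le g(t,x)\le C_\kappa\varepsilon^\alpha\rho^{-m-\alpha k}\le C_\kappa\varepsilon^\alpha\rho^{\sigma-m-2}\qquad(r\le3).\tag{3.8}
$$

**Step 3. Improvement of (B).** Let $\xi'$ be any maximum point of $u(t)$. By (B), $\Phi((\xi'-\xi)/\lambda)\ge1-2\eta$. Since $\Phi''(0)=-1/N$, this implies $|\xi'-\xi|\le C\sqrt\eta\,\lambda$.

Set
$$
z(x)=u(t,\xi'+x)-\Phi_\lambda(x),\qquad\rho=\lambda+|x| .
$$
Then $z(0)=0$ and $\nabla z(0)=0$, and (B) and (1.4) give $|z|\le C\sqrt\eta\,\Phi_\lambda$ in $B_2$. By Taylor's formula and (3.8),
$$
|\Delta z+p\Phi_\lambda^{p-1}z|\le C\sqrt\eta\,\rho^{-2}|z|+C_\kappa\varepsilon^\alpha\rho^{\sigma-m-2}\quad\text{in }B_2 .
$$

For $|x|\ge1$, integration of (3.4) gives $|u(t)-u_0|\le C\varepsilon$ at $\xi'+x$. Combining this with (3.2), (3.3) and (1.4), we find $|z(x)|\le C(\varepsilon+\lambda_0)$ there.

Now apply Lemma 3.1. We fix $\eta$ so small that the term containing $\sqrt\eta$ is absorbed. Then, for small $\varepsilon$,
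$$
|z|\le C_\kappa(\varepsilon^\alpha+\lambda_0)(\rho^{\sigma-m}+1)\le\frac\eta2(\rho^{\sigma-m}+1)\quad\text{in }\mathbf R^N.\tag{3.9}
$$

We deduce that (B) holds for all $t<\min\{T,1\}$. The set of $t$ such that (B) holds on $[0,t]$ is closed, by (3.3) and continuity. Suppose that $t$ belongs to this set and $t_n\downarrow t$. For large $n$, the function $u(t_n)$ attains its maximum in $B_1$. A subsequence of its maximum points converges to a maximum point of $u(t)$. The improved bound (3.9), or its analogue at $t=0$, then gives (B) at $t_n$ for large $n$ in that subsequence. Thus the set is also open.

**Step 4. Lower bound for $w$.** Fix $t_0\in(0,1)$ and let $t_0\le t_1<\min\{T,1\}$. Write $\lambda=\lambda(t_1)$, $\xi=\xi(t_1)$ and $r=|x-\xi|$. We take $\varepsilon$ small, depending also on $t_0$.

By (3.6) and the inequality $t_1^\alpha-s^\alpha\le t_1^{\alpha-1}(t_1-s)$,
$$
\lambda(s)^k\le\lambda^k+(t_1-s),\qquad0<s\le t_1 .\tag{3.10}
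$$
Condition (B) at time $s$, together with (1.4) and (3.3), gives
$$
r^2V(s,x)\ge A-C\big(r^\sigma+\lambda(s)/r\big),\qquad0<r\le1 .
$$
Here the inequality is trivial when $r$ is at most a fixed multiple of $\lambda(s)$, because $V\ge0$. For the same reason, we may replace $\lambda(s)/r$ by $(\lambda(s)/r)^a$ for any $a\in(0,1)$.

Choose $0<a<\min\{1,N-2-2\gamma,\alpha k\}$ and put $a'=a/k$. Since $\alpha k<2$, we have $a\alpha/2<a'<\alpha$. By (3.10), the second condition in (2.4) holds with $b=\gamma$. By (2.1), (2.2) and (3.2), the first holds with $\beta=c\varepsilon$.

Lemma 2.3 therefore gives $w\ge c(t_0)\varepsilon\lambda^{-\gamma}$ on the set
$$
\Lambda\lambda\le r\le2\Lambda\lambda,\qquad t_1-\lambda^{2/\alpha}\le s\le t_1 .
$$
On this set, (3.10) and $2/\alpha>k$ give $\lambda\le\lambda(s)\le2\lambda$. Hence (B) and (3.3) give $V\ge c(t_0)\lambda^{-2}$ there. By (2.2) and the scaling (2.1),
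$$
w(t_1,\xi)\ge\mathcal G[Vw](t_1,\xi)\ge c(t_0)\varepsilon\lambda^{-\gamma}.
$$
In view of (3.5), we have proved that
$$
-\frac d{dt}\lambda^k\ge c(t_0)\varepsilon\quad\text{for a.e. }t\in(t_0,\min\{T,1\}),\tag{3.11}
$$
where $c(t_0)>0$ does not depend on $\kappa$ or $\varepsilon$.

**Step 5. Conclusion.** Fix $\kappa<c(1/2)/4$. If $T\ge1$, then (3.11) with $t_0=1/2$ gives $\lambda(0)^k\ge c(1/2)\varepsilon/2$. This contradicts (3.2), so $T<1$.

It follows that $\lambda(t)\to0$ as $t\to T$, and hence $T>t_\kappa$. Now (3.6), and (3.11) with $t_0=t_\kappa$, give
$$
\lambda(t)^k\asymp\varepsilon(T-t),\qquad t_\kappa\le t<T .
$$
Since $m/k=\alpha_*/(p-1)$, this proves (i).

By (3.3), $\xi(t)$ converges. Estimate (3.9) gives (ii), and letting $t\to T$ gives (iii). Undoing the scaling multiplies $T\in(t_\kappa,1)$ by $\lambda_0^{-2/\alpha}=(\kappa d)^{-2/(\alpha\gamma)}$, which gives the estimate for the blow-up time. ∎

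## 4. Collapse of the type II blow-up

### 4.1. Preliminaries.

In this section $\alpha\in(0,1)$ is arbitrary, and $u_0\in\mathcal A$ is radial and nonincreasing. Convolution with a radially nonincreasing kernel preserves this property, so $u(t)$ has it too. We write $u=u(t,r)$ with $r=|x|$. The constants in the next two lemmas do not depend on $u_0$.

**Lemma 4.1.** *We have $T<\infty$, and*
$$
u(t,r)\le Cr^{-m}\quad\text{if }r^{2/\alpha}\le T-t,\tag{4.1}
$$
$$
T-t\ge cM(t)^{-(p-1)/\alpha},\tag{4.2}
$$
$$
u(t,r)\ge M(t)-M(t)^p\frac{r^2}{2N}.\tag{4.3}
$$

*Proof.* Let $r^{2/\alpha}\le T-t$. Put $r_j=2^{-j}r$, $t_0=t$ and $t_{j+1}=t_j+r_j^{2/\alpha}/4$. Then $\sup_jt_j<T$, so $b_j=r_j^mu(t_j,r_j)$ tends to zero.

On $[t_j,T)\times B_{r_j}$ we have $u\ge u(t_j,r_j)$. The inequality $u\ge\mathcal G[u^p]$ and (2.1) therefore give $b_{j+1}\ge cb_j^p$. Since $b_j\to0$, we must have $cb_0^{p-1}<1$, which is (4.1). If $T$ were infinite, (4.1) would contradict $\inf u_0>0$.

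At the origin $\Delta u\le0$, so $g(s,0)\le M(s)^p$. By (2.3) and $M'\ge0$,
$$
\frac1{\Gamma(1-\alpha)}\int_t^s(s-s')^{-\alpha}M'(s')\,ds'\le M(s)^p,\qquad s>t .
$$
Fractional integration of order $\alpha$ gives $M(s)-M(t)\le C(s-t)^\alpha M(s)^p$. Choosing $s$ with $M(s)=2M(t)$ proves (4.2).

Finally, $\Delta u=g-u^p\ge-M^p$, and radial integration gives (4.3). ∎

**Lemma 4.2.** *For every $\delta\in(0,1)$ there are $\Lambda_1>1$ and $r_1\in(0,1)$ such that, if $T\ge2$, then*
$$
u(t,r)\ge(1-\delta)U(r)\quad\text{for }\ T-\tfrac12\le t<T,\quad\Lambda_1\lambda(T-1)\le r\le r_1 .
$$

*Proof.* By (2.3), Fubini's theorem, (4.1) and radial monotonicity,
$$
\int_{T-1}^{T-1/2}g(s,r)\,ds\le Cu(T-\tfrac12,r)\le Cr^{-m},\qquad r\le1 .
$$
Hence there is $s\in[T-1,T-1/2]$ with $\int_0^1g(s,r)r^m\,dr\le C$. Put $v(r)=\lambda(s)^mu(s,\lambda(s)r)$ and $R=r_1/\lambda(s)$. Then $v(0)=1$ and
$$
\Delta v+v^p=\tilde g\ge0,\qquad\int_0^R\tilde g(r)r^{m+1}\,dr\le Cr_1 .\tag{4.4}
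$$

As a function of $\log r$, the quantity $y=r^mv$ satisfies
$$
y''+(N-2-2m)y'-L^{p-1}y+y^p=r^{m+2}\tilde g .
$$
By (4.4), the right side has $L^1$ norm at most $Cr_1$ on $(-\infty,\log R)$. The equilibrium $(y,y')=(L,0)$ is linearly asymptotically stable, since $N-2-2m>0$. A quadratic Lyapunov function therefore provides an open neighborhood $\mathcal N$ of $(L,0)$ with this property: if $r_1$ is small, a trajectory that enters $\mathcal N$ satisfies $|y-L|\le\delta L$ from then on, up to $\log R$.

The trajectory of $\Phi$ tends to $(L,0)$. Fix $\Lambda_1$ so that it lies in $\mathcal N$ at $r=\Lambda_1$. We may assume $R\ge\Lambda_1$, as otherwise there is nothing to prove. We have
$$
r^{N-1}v'(r)=\int_0^r(\tilde g-v^p)\rho^{N-1}\,d\rho,\qquad-\frac rN\le v'\le0 .
$$
By (4.4), the Arzelà–Ascoli theorem and uniqueness for the regular radial problem, $(v,v')(\Lambda_1)$ tends to $(\Phi,\Phi')(\Lambda_1)$ as $r_1\to0$, uniformly over all such $v$. Thus, for small $r_1$, we get $v\ge(1-\delta)U$ on $[\Lambda_1,R]$. The lemma follows because $\lambda(s)\le\lambda(T-1)$ and $u$ increases in time. ∎

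### 4.2. Proof of Theorem 1.2.

The finiteness of $T$ and the lower bound are contained in Lemma 4.1. For the upper bounds, fix
$$
m<b<\gamma,\qquad e\ge0,\qquad e>1-\frac{\alpha(b-m)}2 .\tag{4.5}
$$
For $0<\tau\le T/2$, define the scale-invariant quantities
$$
\varrho(\tau)=\frac{\lambda(T-\tau)}{\tau^{\alpha/2}},\qquad
\beta(\tau)=\tau^{\frac\alpha2(m+2-N)}\int_{T-2\tau}^{T-\tau}\int_{B_{\tau^{\alpha/2}}}Vw\,dx\,dt>0 .
$$
Note that $Vw=\partial_t(u^p)$. We shall find $\theta\in(0,1/8]$ and $\varrho_0,c_1,c_2>0$ for which the following hold.

**(a)** If $\varrho(\tau)\le\varrho_0$, then $\beta(\theta\tau)\ge\theta^e\beta(\tau)$ and $\beta(\tau)\le C\varrho(\tau)^{b-m}$.

**(b)** If $\varrho(\tau)>\varrho_0$, then $\beta(\tau')\ge c_2$ for some $\tau'\in[c_1\tau,\tau/2]$.

In proving (a) and (b), we rescale so that $\tau=1$ and write $\lambda=\lambda(T-1)=\varrho(1)$.

**Step 1. Proof of (a).** By (2.1) and (2.2),
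$$
w\ge c\beta(1)\quad\text{on }[T-\tfrac12,T)\times B_1 .
$$
Choose $\delta$ with $(1-\delta)^{p-1}A\ge q(b)$. By Lemma 4.2, on the same time interval,
$$
r^2V\ge q(b)\quad\text{for }\Lambda_1\lambda\le r\le r_1 .
$$
Take $\sigma=1$, $0<a<\min\{1,N-2-2b\}$ and $a'\in(a\alpha/2,\alpha)$. Since $V\ge0$, condition (2.4) holds with a large fixed $C_0$, with $t_0=1/4$, and with any $t_1\in[T-1/4,T)$. Lemma 2.3 gives $\Lambda\ge\Lambda_1$ and $r_0\le r_1$ such that
$$
w(t,r)\ge c\beta(1)r^{-b},\qquad T-\tfrac14\le t<T,\quad\Lambda\lambda\le r\le r_0 .\tag{4.6}
$$

Suppose that $\theta\le1/8$ and $2\Lambda\lambda\le\theta^{\alpha/2}\le r_0$. Integrating $Vw$ over $T-2\theta<t<T-\theta$ and $\theta^{\alpha/2}/2<r<\theta^{\alpha/2}$, we obtain
$$
\beta(\theta)\ge c\,\theta^{1-\alpha(b-m)/2}\beta(1),
$$
with $c$ independent of $\theta$. By (4.5), we can fix $\theta$ so small that the right side is at least $\theta^e\beta(1)$. We then set $\varrho_0=\theta^{\alpha/2}/(2\Lambda)$.

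If $\lambda\le\varrho_0$, integrate (4.6) at $r=\Lambda\lambda$ over $(T-1/4,T-1/8)$. By (4.1),
$$
c\beta(1)r^{-b}\le u(T-\tfrac18,r)\le Cr^{-m}.
$$
Thus $\beta(1)\le C\lambda^{b-m}$, and (a) follows.

**Step 2. Proof of (b).** Now $M(T-1)<\varrho_0^{-m}$. Let $t'\in(T-1,T)$ satisfy $M(t')=2\varrho_0^{-m}$. By (4.2), $T-t'\ge2c_1$ for a fixed $c_1>0$. By (4.3), there is a fixed $r_2\in(0,c_1^{\alpha/2})$ such that $u(t')\ge\frac32\varrho_0^{-m}$ in $B_{r_2}$. Hence
$$
\int_{T-1}^{t'}\int_{B_{r_2}}Vw\,dx\,dt=\int_{B_{r_2}}\big(u(t')^p-u(T-1)^p\big)\,dx\ge c .
$$
The interval $[T-1,t']$ is covered by a bounded number of intervals $[T-2\tau',T-\tau']$ with dyadic $\tau'\in[c_1,1/2]$. For one of them, $\beta(\tau')\ge c_2$.

**Step 3. Iteration.** We return to the original scale and put $\tau_0=T/2$. Given $\tau_j$, let $\tau_{j+1}=\theta\tau_j$ in case (a), and let $\tau_{j+1}=\tau'$ in case (b). Then
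$$
\min\{\theta,c_1\}\le\frac{\tau_{j+1}}{\tau_j}\le\frac12 .
$$
By induction, $\beta(\tau_j)\ge c\tau_j^e$, where $c>0$ may now depend on $u$. Either $\varrho(\tau_j)>\varrho_0$ or the second inequality in (a) applies. In both cases $\varrho(\tau_j)\ge c\tau_j^{e/(b-m)}$. Since $\lambda$ is monotone, it follows that
$$
\lambda(T-\tau)\ge c\,\tau^{\frac\alpha2+\frac e{b-m}},\qquad0<\tau\le T/2 .\tag{4.7}
$$

If $\alpha>\alpha_*$, we can choose $b\in(m+2/\alpha,\gamma)$ and $e=0$ in (4.5). Then (4.7) proves (i).

If $\alpha\le\alpha_*$, take $e$ close to $1-\alpha(b-m)/2>0$ and $b$ close to $\gamma$. The exponent in (4.7) is then arbitrarily close to $1/k$. This proves (ii). ∎

## Conclusion.

Above the Joseph–Lundgren exponent, the order of the time derivative decides how the solution with datum $\Phi+d$ blows up. For $\alpha<\alpha_*$, the memory term is negligible near the singularity. The solution follows the family of regular steady states until it reaches the singular one, and this type II behavior survives all small perturbations in $C_b^2$. For $\alpha>\alpha_*$, the self-similar rate returns. Unlike the collapses studied in [14], which occur in the limit $\alpha\to1$, this one takes place at an explicit order strictly below one.
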